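\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of noncommutative Khintchine inequalities\\
in interpolation spaces of $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Cadilhac's lower Khintchine inequality in
interpolation spaces between $L_p$ and $L_\infty$. The row and column parts
are built explicitly, by cutting off spectral projections at dyadic levels,
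and each piece is estimated by the Paley--Zygmund argument. For Rademacher
variables and free Haar unitaries the only input is a fourth moment. Thus the
inequalities in $L_{1,\infty}$ no longer rest on the theorem of Pisier and
Ricard for $p<1$, which is obtained at the same time. We also recover
Cadilhac's deterministic equivalent for free sums without any estimate on
fractional powers.
\end{abstract}

\noindent\textbf{Keywords:} Khintchine inequalities, symmetric spaces,
spectral projections, Paley--Zygmund inequality.

\section{Introduction}

The purpose of this paper is to simplify the proof of the lower
noncommutative Khintchine inequalities in interpolation spaces. These
inequalities split a sequence of operators $x=(x_i)$ into two parts, whose row
and column square functions respectively are controlled by the sum
$Gx=\sum x_i\otimes\xi_i$. The difficulty is to find the splitting. We show
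that a greedy procedure produces one which works in all the spaces at once.

For Rademacher variables, the inequalities are due to Lust-Piquard
\cite{Lus86} in $L_p$, $1<p<\infty$, and to Lust-Piquard and Pisier
\cite{LusPis91} in $L_1$. Pisier and Ricard \cite{PisRic17} reached $p<1$ by
combining the extrapolation scheme of \cite{Pis09} with a H\"older inequality
for anticommutators, derived from complex uniform convexity. Cadilhac
\cite{Cad19} then proved that the lower inequality passes from $L_p$ to every
interpolation space between $L_p$ and $L_\infty$, with a single
decomposition. Together with \cite{PisRic17}, this settled the case of
$L_{1,\infty}$. His proof, the only one we know in this generality, studies
decompositions that almost minimise the $R_p+C_p$ quasi-norm. It needs a
uniform bound on almost minimisers, a passage to a diffuse algebra, and a
description of the $K$-functional by projections. Optimal decompositions also
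underlie the later work of Cadilhac and Ricard \cite{CadRic} on free variables
in fully symmetric Banach spaces.

Our proof involves no optimisation. If both square functions of $x$ are at
most $\lambda$, we cut off the spectral subspaces on which they exceed
$\lambda/2$, and we repeat the operation on what is left. Each piece is
bounded by $\lambda$ and has size at least $\lambda/2$ on the projection that
defines it. By the Paley--Zygmund argument, the trace of that projection is
then bounded by the distribution function of $Gx$ at a level comparable to
$\lambda$. Summing these bounds finishes the proof.

The ingredients have precedents. A single cut by spectral projections of the
two square functions is the device of Dirksen and Ricard \cite{DirRic13} for
the \emph{upper} inequality. Testing the lower inequality on compressions of
$x$ is an idea of \cite{Cad19}, and the $L_2$-norms of such compressions are
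central in \cite{Pis11}. Recursively defined spectral projections go back to
Cuculescu \cite{Cuc71}, and Randrianantoanina \cite{Ran05} used them at dyadic
levels to split martingales into row and column parts. Haagerup and Musat
\cite{HaaMus07} combined fourth moments with an iterated truncation to prove
the dual form of the $L_1$ inequality. What we have not found elsewhere is the
iteration of the two-sided cut, with a separate estimate for each piece.

Section~\ref{sec:prelim} fixes the notation and states the results. The main
theorem is proved in Section~\ref{sec:greedy}. The last two sections are
complements, which that proof does not use: Section~\ref{sec:factor} treats
the second theorem of \cite{Cad19}, on free sums, and Section~\ref{sec:upper}
contains the classical upper inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative integration}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace
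$\tau$. For a $\tau$-measurable operator $a$, put
\[
d_a(\lambda)=\tau\big(\Ind_{(\lambda,\infty)}(|a|)\big)\quad(\lambda\ge0),
\qquad
\mu_t(a)=\inf\{\lambda>0: d_a(\lambda)\le t\}\quad(t>0).
\]
The same notation applies to functions on $(0,\infty)$, and
$d_a=d_{a^*}=d_{\mu(a)}$. We use the following standard facts \cite{FacKos86},
in which $v,v'$ are contractions and $e$ is a projection:
\begin{equation}\label{eq:d}
d_{a+b}(\lambda+\lambda')\le d_a(\lambda)+d_b(\lambda'),\qquad
d_{vav'}\le d_a,\qquad
d_{ea}(0),\ d_{ae}(0)\le\tau(e).
\end{equation}
We write $e^\perp=1-e$, and $s(a)$ for the support of a positive operator $a$.

\subsection{Symmetric spaces, interpolation}

Let $0<q<q'\le\infty$. By an \emph{interpolation space between $L_q$ and
$L_{q'}$} we mean a symmetric quasi-Banach function space $E$ on $(0,\infty)$,
lying between $L_q\cap L_{q'}$ and $L_q+L_{q'}$, on which every linear map
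that contracts $L_q$ and $L_{q'}$ has norm at most some constant $\kappa_E$.
It gives the quasi-norm $\norm{a}_E=\norm{\mu(a)}_E$ on operators.

The $K$-functional is a special case. Indeed,
\[
K_t(a,q,\infty):=\inf_{a=a_0+a_1}\big(\norm{a_0}_q+t\norm{a_1}_\infty\big)
=\inf_{\lambda\ge0}\big(\norm{(|a|-\lambda)_+}_q+t\lambda\big),
\]
by truncation of $|a|$ in one direction and by
$d_a(\,\cdot+\norm{a_1}_\infty)\le d_{a_0}$ in the other. So
$K_t(a,q,\infty)=\norm{a}_E$ for the space $E=L_q+tL_\infty$, which has
$\kappa_E=1$. The next observation turns distribution estimates into norm
estimates.

\begin{lemma}\label{lem:transfer}
Let $E$ be an interpolation space between $L_q$ and $L_{q'}$, and let
$\gamma\in\ell_q$ have positive entries. If
$d_a(\lambda)\le\sum_n d_b(\lambda/\gamma_n)$ for all $\lambda>0$, then
$\norm{a}_E\le\kappa_E\norm{\gamma}_q\norm{b}_E$.
\end{lemma}

\begin{proof}
Identify the measure spaces $(0,\infty)$ and $\mathbb{N}\times(0,\infty)$, and
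set $Tg(n,t)=\gamma_ng(t)$. Then $T$ has norm at most $\norm{\gamma}_q$ on
$L_q$ and on $L_{q'}$, and the hypothesis says that $d_a\le d_{T\mu(b)}$.
\end{proof}

\subsection{Noncommutative Khintchine inequalities}

Let $S(\M)$ be the space of finite sequences $x=(x_i)$ in $\M$ such that
$x=\pi x\pi$ for some projection $\pi$ of finite trace. Here
$axb=(ax_ib)_i$. Throughout, $\xi=(\xi_i)$ is an \emph{orthonormal} sequence
in a tracial probability space $(\A,\tau_\A)$. With $e_{i,j}$ the matrix units
of $B(\ell_2)$, put
\[
Rx=\sum_i x_i\otimes e_{1,i},\qquad Cx=\sum_i x_i\otimes e_{i,1},\qquad
Gx=\sum_i x_i\otimes\xi_i .
\]
Tensor products carry the product trace, and we identify $a\in\M$ with
$a\otimes1\in\M\overline\otimes\A$, so that $G(axb)=a(Gx)b$. The operators
$Rx$ and $Cx$ are distributed like the square functions
\[
r(x)=\Big(\sum_i x_ix_i^*\Big)^{1/2}\quad\text{and}\quad
c(x)=\Big(\sum_i x_i^*x_i\Big)^{1/2}.
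\]
We need two norms on $S(\M)$:
\[
\norm{x}_\cap=\max\big(\norm{r(x)}_\infty,\norm{c(x)}_\infty\big),\qquad
\norm{x}_2=\norm{r(x)}_2=\norm{c(x)}_2=\norm{Gx}_2 .
\]
Neither increases when $x$ is multiplied by a contraction on either side. For
projections $e,f$ we have
\begin{equation}\label{eq:cut}
r(exf)^2\le r(ex)^2=e\,r(x)^2e,\qquad c(exf)^2\le c(xf)^2=f\,c(x)^2f .
\end{equation}
Finally, let
$\norm{x}_{R_E+C_E}=\inf\{\norm{Ry}_E+\norm{Cz}_E: x=y+z,\ y,z\in S(\M)\}$,
with the index $p$ standing for $L_p$. The lower Khintchine inequality in
$L_p$ is the statement
\begin{equation}\label{eq:Kh}
\norm{x}_{R_p+C_p}\le A\norm{Gx}_p\qquad\text{for all }x\in S(\M).
\end{equation}

\subsection{Overview of the results}

\begin{theorem}\label{thm:main}
Every $x\in S(\M)$ has a decomposition $x=y+z$ in $S(\M)$, depending on $x$
alone, with the following property. Suppose that $\xi$ satisfies \eqref{eq:Kh}
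for some $p\in(0,2)$, and let $0<q<q'\le\infty$. Then
\[
\norm{Ry}_E+\norm{Cz}_E\le\kappa\,\kappa_E\norm{Gx}_E
\]
for every interpolation space $E$ between $L_q$ and $L_{q'}$, where $\kappa$
depends only on $p$, $A$ and $q$. In particular, for all $t>0$,
\[
K_t(Ry,q,\infty)+K_t(Cz,q,\infty)\le\kappa\,K_t(Gx,q,\infty).
\]
For Rademacher variables and for free Haar unitaries, the same conclusions
hold with $\kappa$ depending only on $q$.
\end{theorem}

The case $q=p\le1$, $q'=\infty$ is the main theorem of \cite{Cad19} (Theorems
2.6 and 3.1 there; the factor $\kappa_E$ is left implicit in the former). The
case $E=L_q$ with $q<p$ is the extrapolation theorem of \cite{Pis09,PisRic17}
for our sequences $\xi$. The last assertion will be proved without quoting any
Khintchine inequality.

\begin{corollary}\label{cor:main}
Let $\xi$ be as in Theorem~\ref{thm:main} and let $0<q<2$. For every
interpolation space $E$ between $L_q$ and $L_2$, the quasi-norms $\norm{Gx}_E$
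and $\norm{x}_{R_E+C_E}$ are equivalent on $S(\M)$. This applies to $E=L_q$
and to $E=L_{1,\infty}$.
\end{corollary}

The second result of \cite{Cad19} (Theorems 2.8, 4.2 and 4.4 there) concerns
sequences for which
\begin{equation}\label{eq:Khinfty}
\norm{Gx}_\infty\le\kappa_\infty\norm{x}_\cap\qquad\text{for all }x\in S(\M).
\end{equation}
Free Haar unitaries are the basic example \cite{HaaPis93}.

\begin{theorem}\label{thm:factor}
Every $x\in S(\M)$ can be written $x=\alpha u+u\beta$, where $u\in S(\M)$, the
operators $\alpha,\beta\in\M^+$ have supports of finite trace, and
\[
s(\alpha)\le r(u)^2\le1,\qquad s(\beta)\le c(u)^2\le1 .
\]
Assume \eqref{eq:Khinfty}, and let $E$ be an interpolation space between $L_q$
and $L_\infty$, $q>0$. Then, for any such factorisation, $\norm{Gx}_E$ is
equivalent to $\norm{\alpha}_E+\norm{\beta}_E$. The constants depend only on
$q$, $\kappa_\infty$, $\kappa_E$ and the quasi-triangle constant of
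$\norm{\cdot}_E$.
\end{theorem}

\section{A greedy decomposition}\label{sec:greedy}

\subsection{Main result and consequences}

Apart from orthonormality, we use one property of $\xi$: for some $p\in(0,2)$
and $B>0$,
\begin{equation}\label{eq:star}
\norm{w}_2^2\le B\norm{Gw}_p^p\qquad
\text{for all }w\in S(\M)\text{ with }\norm{w}_\cap\le1. \tag{$\star$}
\end{equation}

\begin{theorem}\label{thm:dist}
Every $x\in S(\M)$ has a decomposition $x=y+z$ in $S(\M)$, depending on $x$
alone, such that whenever \eqref{eq:star} holds,
\[
d_{Ry}(\lambda),\ d_{Cz}(\lambda)\ \le\
N\sum_{j\ge0}d_{Gx}\Big(\frac{2^j\lambda}{2N}\Big)\qquad(\lambda>0).
\]
Here $N$ is an integer depending only on $p$ and $B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:star} below gives \eqref{eq:star}. Apply
Theorem~\ref{thm:dist}, and then Lemma~\ref{lem:transfer} with the sequence
$\gamma$ in which each number $2N2^{-j}$, $j\ge0$, appears $N$ times. This
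sequence belongs to every $\ell_q$, and we take $\kappa=2\norm{\gamma}_q$.
\end{proof}

\subsection{First steps towards the proof}

\begin{lemma}\label{lem:star}
If \eqref{eq:Kh} holds for some $p\in(0,2)$, then \eqref{eq:star} holds with
$B=8A^p$. For Rademacher variables and for free Haar unitaries,
\eqref{eq:star} holds with $p=1$ and $B=\sqrt3$.
\end{lemma}

\begin{proof}
Let $\norm{w}_\cap\le1$ and $w=y+z$. With $e=\Ind_{(1,\infty)}(r(y))$ and
$f=\Ind_{(1,\infty)}(c(z))$, write
\[
w=ew+e^\perp wf+e^\perp yf^\perp+e^\perp zf^\perp .
\]
By \eqref{eq:cut}, the squared $L_2$-norms of the four terms are at most
$\tau(e)$, $\tau(f)$, $\tau(e^\perp r(y)^2)$ and $\tau(f^\perp c(z)^2)$. Since
$\min(1,t^2)\le t^p$, we get
\[
\norm{w}_2^2\le4\tau\big(\min(1,r(y)^2)\big)+4\tau\big(\min(1,c(z)^2)\big)
\le8\big(\norm{Ry}_p+\norm{Cz}_p\big)^p .
\]
Taking the infimum over $y,z$ proves the first claim.

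In the two examples, $\tau_\A(\xi_i^*\xi_j\xi_k^*\xi_l)$ has modulus at most
$1$ and vanishes unless the indices are equal in pairs. Also
$\sum_{i,j}|\tau((w_i^*w_j)^2)|\le\sum_{i,j}\norm{w_i^*w_j}_2^2=\tau(r(w)^4)$.
Summing over the three pairings gives
\[
\norm{Gw}_4^4\le\tau(c(w)^4)+2\tau(r(w)^4)\le3\norm{w}_2^2 .
\]
The second claim follows from H\"older's inequality
$\norm{Gw}_2^6\le\norm{Gw}_1^2\norm{Gw}_4^4$.
\end{proof}

The next lemma is the Paley--Zygmund argument.

\begin{lemma}\label{lem:PZ}
Assume \eqref{eq:star} and let $\e>0$. There is an integer $N=N(p,B,\e)$ with
the following property. Let $L>0$, let $e$ be a projection of finite trace,
and let $w\in S(\M)$ satisfy $w=ew$ or $w=we$. If
\[
\norm{w}_\cap\le L\quad\text{and}\quad\norm{w}_2^2\ge\e L^2\tau(e),
\]
then $\tau(e)\le N\,d_{Gw}(L/N)$.
\end{lemma}

\begin{proof}
We may assume $L=1$. Choose $N$ with $B(N^{-p}+N^{p/2-1})<\e$. By \eqref{eq:d}
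and \eqref{eq:cut}, $d_{Gw}(0)\le\tau(e)$ and
$\norm{Gw}_2^2=\norm{w}_2^2\le\tau(e)$. Split $|Gw|$ at the level $1/N$ and
apply H\"older's inequality to the upper part:
\[
\e\tau(e)\le B\norm{Gw}_p^p
\le B\Big(N^{-p}\tau(e)+\tau(e)^{p/2}\,d_{Gw}(1/N)^{1-p/2}\Big).
\]
If $d_{Gw}(1/N)<\tau(e)/N$, this contradicts the choice of $N$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
\emph{The construction.} Let $x\ne0$ and $\lambda_k=2^{-k}\norm{x}_\cap$.
Starting from $x^{(0)}=x$, define for $k\ge0$
\[
e_k=\Ind_{(\lambda_k/2,\infty)}\big(r(x^{(k)})\big),\qquad
f_k=\Ind_{(\lambda_k/2,\infty)}\big(c(e_k^\perp x^{(k)})\big),
\]
and split $x^{(k)}$ into three parts:
\[
x^{(k)}=\underbrace{e_kx^{(k)}}_{y^{(k)}}
+\underbrace{e_k^\perp x^{(k)}f_k}_{z^{(k)}}
+\underbrace{e_k^\perp x^{(k)}f_k^\perp}_{x^{(k+1)}} .
\]
By \eqref{eq:cut}, both square functions of $x^{(k+1)}$ are at most
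$\lambda_k/2=\lambda_{k+1}$. Hence, for all $k$,
\[
\norm{y^{(k)}}_\cap,\ \norm{z^{(k)}}_\cap\le\norm{x^{(k)}}_\cap\le\lambda_k .
\]
So the series $y=\sum_ky^{(k)}$ and $z=\sum_kz^{(k)}$ converge in norm, and
$x=y+z$. If $x\in(\pi\M\pi)^n$ with $\tau(\pi)<\infty$, the whole construction
takes place in $\pi\M\pi$. Thus $y,z\in S(\M)$.

\smallskip
\emph{One piece.} By \eqref{eq:cut} and the choice of $e_k$ and $f_k$,
\[
\norm{y^{(k)}}_2^2\ge\tfrac14\lambda_k^2\,\tau(e_k),\qquad
\norm{z^{(k)}}_2^2\ge\tfrac14\lambda_k^2\,\tau(f_k).
\]
So Lemma~\ref{lem:PZ} applies to both pieces, with $L=\lambda_k$ and
$\e=1/4$. Moreover $Gy^{(k)}$ and $Gz^{(k)}$ have the form $v(Gx)v'$ with
$v,v'$ contractions. By \eqref{eq:d},
\begin{equation}\label{eq:key}
\tau(e_k),\ \tau(f_k)\le N\,d_{Gx}(\lambda_k/N).
\end{equation}

\emph{Summation.} Given $\lambda>0$, let $m\ge0$ be the least integer with
$\lambda_m\le\lambda/2$. Then $\norm{\sum_{k\ge m}Ry^{(k)}}_\infty\le\lambda$,
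while $Ry^{(k)}=(e_k\otimes e_{1,1})Ry^{(k)}$ for every $k$. By \eqref{eq:d}
and \eqref{eq:key},
\[
d_{Ry}(\lambda)\le\sum_{k<m}\tau(e_k)
\le N\sum_{k<m}d_{Gx}(\lambda_k/N)
\le N\sum_{j\ge0}d_{Gx}\Big(\frac{2^j\lambda}{2N}\Big),
\]
since $\lambda_{m-1-j}>2^j\lambda/2$ for $0\le j<m$. The same estimate holds
for $Cz$, with $f_k$ in place of $e_k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For $E=L_q$ with $q\le1$ one can stop at \eqref{eq:key}. The $q$-triangle
inequality gives
\[
\norm{Ry}_q^q+\norm{Cz}_q^q\le2N\sum_k\lambda_k^q\,d_{Gx}(\lambda_k/N)
\le\frac{2N^{1+q}}{1-2^{-q}}\norm{Gx}_q^q ,
\]
which for Rademacher variables is the inequality of \cite{LusPis91,PisRic17}.
\end{remark}

\section{Further results on free sums}\label{sec:factor}

We prove Theorem~\ref{thm:factor}. The factorisation comes from the duality
between $R_1+C_1$ and $R_\infty\cap C_\infty$, as in \cite{Cad19}; we phrase
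it with Lagrange multipliers. The simplification lies in the lower estimate.
In \cite{Cad19} it rests on Ricard's inequality for fractional powers
\cite{Ric18}. Here it follows from Lemma~\ref{lem:PZ}, through a
good-$\lambda$ inequality in the manner of Burkholder and Gundy
\cite{BurGun70}.

We use the multiplier theorem in the following form \cite[\S8.3]{Lue69}. Let
$F$ be a real linear functional on a vector space, and let $\Phi$ be a convex
map from that space to an ordered normed space, with $-\Phi(0)$ interior to
the positive cone. If $u$ maximises $F$ on $\{\Phi\le0\}$, there is a positive
bounded functional $\omega$ such that $\omega(\Phi(u))=0$ and $u$ maximises
$F-\omega\circ\Phi$ on the whole space.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
\emph{Factorisation.} Work in a corner $\N=\pi\M\pi$ of finite trace with
$x\in\N^n$. By weak$^*$ compactness, $F(v)=2\Re\sum_i\tau(x_iv_i^*)$ attains
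its maximum on $\{v\in\N^n:\norm{v}_\cap\le1\}$ at some $u$. Take
$\Phi(v)=(r(v)^2-\pi,\,c(v)^2-\pi)$. We obtain positive functionals
$\varphi,\psi$ on $\N$ such that $\varphi(\pi-r(u)^2)=\psi(\pi-c(u)^2)=0$ and
$u$ maximises $F(v)-\varphi(r(v)^2)-\psi(c(v)^2)$. Differentiating at $u$ gives
\[
\tau(x_ia)=\varphi(u_ia)+\psi(au_i)\qquad(a\in\N,\ 1\le i\le n).
\]
The normal part of a functional is its product with a fixed central
projection of $\N^{**}$ \cite[\S III.2]{Tak79}. So this identity and the two
vanishing conditions remain true for the normal parts $\tau(\alpha\,\cdot)$
and $\tau(\beta\,\cdot)$ of $\varphi$ and $\psi$, where
$\alpha,\beta\in L_1(\N)^+$. They now read
\[
x=\alpha u+u\beta,\qquad \alpha\,r(u)^2=\alpha,\qquad c(u)^2\beta=\beta,
\]
and the conditions on the supports follow. Finally $\alpha$ is bounded, since
$\alpha\le\alpha+\sum_iu_i\beta u_i^*=\sum_ix_iu_i^*$. Likewise
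$\beta\le\sum_iu_i^*x_i$.

\smallskip
\emph{Upper estimate.} We have $Gx=\alpha(Gu)+(Gu)\beta$ and
$\norm{Gu}_\infty\le\kappa_\infty$, so the quasi-triangle inequality suffices.

\smallskip
\emph{Lower estimate.} Since
$\norm{Gw}_2^2\le\norm{Gw}_\infty\norm{Gw}_1$, property \eqref{eq:star} holds
with $p=1$ and $B=\kappa_\infty$. Let $M=6^{1/q}$, and let $N$ be given by
Lemma~\ref{lem:PZ} for $\e=1/(8M^2)$. For $\lambda>0$ put
\[
e=\Ind_{(\lambda,M\lambda]}(\alpha),\qquad f=\Ind_{[0,M\lambda]}(\beta),\qquad
v=euf,\qquad w=exf=(\alpha e)v+v(\beta f).
\]
Then $\norm{w}_\cap\le2M\lambda$. Also
$\sum_i\tau(w_iv_i^*)\ge\sum_i\tau(\alpha v_iv_i^*)\ge\lambda\norm{v}_2^2$, so
$\norm{w}_2\ge\lambda\norm{v}_2$ by the Cauchy--Schwarz inequality. As
$e\le r(u)^2$ and $c(u)^2\le1$,
\[
\norm{v}_2^2=\norm{eu}_2^2-\norm{euf^\perp}_2^2\ge\tau(e)-d_\beta(M\lambda).
\]
If $\tau(e)\ge2d_\beta(M\lambda)$, then
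$\norm{w}_2^2\ge\lambda^2\tau(e)/2$, and Lemma~\ref{lem:PZ} applies with
$L=2M\lambda\ge\lambda$. Therefore, in all cases,
\[
d_\alpha(\lambda)-d_\alpha(M\lambda)=\tau(e)
\le2d_\beta(M\lambda)+N\,d_{Gx}(\lambda/N).
\]
Exchanging left and right gives the same inequality with $\alpha$ and $\beta$
exchanged. Thus $D=d_\alpha+d_\beta$ satisfies
$D(\lambda)\le3D(M\lambda)+2Nd_{Gx}(\lambda/N)$. Since $D$ vanishes for large
$\lambda$, iteration yields
\[
D(\lambda)\le2N\sum_{j\ge0}3^j\,d_{Gx}(M^j\lambda/N).
\]
Apply Lemma~\ref{lem:transfer} with the sequence $\gamma$ in which $NM^{-j}$
appears $2N3^j$ times. It satisfies $\norm{\gamma}_q^q=4N^{1+q}$.
\end{proof}

\section{A technical lemma}\label{sec:upper}

The upper inequality in Corollary~\ref{cor:main} is well known. We include a
proof so that no description of interpolation spaces has to be quoted. The
change of variables is in the spirit of \cite{LorShi71,Spa78}.

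\begin{lemma}\label{lem:upper}
Let $0<q<2$ and let $E$ be an interpolation space between $L_q$ and $L_2$.
Then $\norm{Gy}_E\le2^{1/q}\kappa_E\min(\norm{Ry}_E,\norm{Cy}_E)$ for all
$y\in S(\M)$.
\end{lemma}

\begin{proof}
We treat rows; columns are symmetric. Let $f=\mu(Ry)$ and $g=\mu(Gy)$. The
conditional expectation $\mathrm{id}\otimes\tau_\A$ contracts $L_1$ and
$L_\infty$ and sends $Gy(Gy)^*$ to $r(y)^2$. Since
$K_t(a,1,\infty)=\int_0^t\mu(a)$, we get $\int_0^tf^2\le\int_0^tg^2$ for all
$t$. Moreover $\int_0^\infty f^2=\int_0^\infty g^2<\infty$.

Where $g(t)>0$, define $\theta(t)$ by $\int_0^{\theta(t)}f^2=\int_0^tg^2$.
Then $\theta(t)\ge t$, $f(\theta(t))>0$, and $\theta$ carries the measure
$g^2dt$ to $f^2dt$. On $\Omega=\{g>f\}$, the function
$\sigma=g/(f\circ\theta)$ is at least $1$, because $f$ is nonincreasing. Set
$Uh=\sigma\cdot(h\circ\theta)$ on $\Omega$ and $Uh=h$ elsewhere. For
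$0<\rho\le2$,
\[
\int_\Omega|Uh|^\rho\le\int_\Omega\sigma^2\,|h\circ\theta|^\rho
\le\int_0^\infty|h|^\rho .
\]
So $U$ has norm at most $2^{1/q}$ on $L_q$ and on $L_2$, and
$Uf=\max(f,g)\ge g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
One inequality is Theorem~\ref{thm:main}. For the other, given $x=y+z$, apply
the quasi-triangle inequality to $Gx=Gy+Gz$ and then Lemma~\ref{lem:upper}.
The space $L_{1,\infty}$ is a real interpolation space between $L_{1/2}$ and
$L_2$ \cite[\S5.3]{BerLof76}.
\end{proof}

\end{document}
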